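# One tile suffices: a short proof of the local pressure formula for amenable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Schmidt proved that the pressure of a shift with compact alphabet over an amenable group can be computed from locally admissible patterns, separately for each open cover. Their theory of permanents rests on this formula, and their proof uses the Ornstein–Weiss quasitiling theorem. We give a short proof directly from the Følner condition, using one greedy packing by translates of one set. The same argument proves that all the limits exist. We then give short proofs of their identification of the permanent with a pressure, their determinant inequality, and their two bounds. The upper bound holds without their polynomial growth hypothesis, which answers one of their questions.

## 1. Introduction

### The theorem

Let $\Gamma$ be a countable amenable group with identity $e$. For finite $K,F\subseteq\Gamma$ put
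$$\partial_KF=\sum_{k\in K}|Fk\,\triangle\,F|.$$
Limits over $F$, and the notation $o(|F|)$, refer to the filter generated by the conditions $\partial_KF<\delta|F|$, with $K$ finite and nonempty and $\delta>0$. This is the right Følner limit used in [LS], since $|FK\triangle F|\le\partial_KF\le2|K|\,|FK\triangle F|$.

Fix a nonempty compact metrizable space $B$, a continuous function $f:B\to\mathbb R$, and a finite open cover $\mathcal U$ of $B$. The group acts on $B^\Gamma$ by $(sx)_t=x_{s^{-1}t}$.

Let $\mathcal P$ be any set of *forbidden patterns* $(K,O)$, where $K\subseteq\Gamma$ is finite and nonempty and $O\subseteq B^K$ is open. For $\mathcal Q\subseteq\mathcal P$ and $T\subseteq\Gamma$ define the closed set
$$Y(\mathcal Q,T)=\{x\in B^\Gamma:\ (x_{sk})_{k\in K}\notin O\text{ whenever }(K,O)\in\mathcal Q\text{ and }sK\subseteq T\}.$$
Thus $X=Y(\mathcal P,\Gamma)$ is the shift defined by $\mathcal P$, and $Y(\mathcal P,F)$ consists of the configurations that are locally admissible on $F$.

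For finite $F$ put $w_F(x)=\exp\sum_{s\in F}f(x_s)$. An *$F$-box* is a set $\{x:x_s\in U_s\text{ for all }s\in F\}$ with each $U_s\in\mathcal U$. For $Y\subseteq B^\Gamma$ let
$$p_F(Y)=\inf_{\mathcal V}\sum_{V\in\mathcal V}\sup_Vw_F,$$
where $\mathcal V$ ranges over finite families of subsets of $F$-boxes that cover $Y$. We use $\sup\varnothing=0$ and $\log0=-\infty$.

**Theorem 1 (local pressure formula; [LS, Theorem 2.6]).** *The following limits exist in $[-\infty,\infty)$, and*
$$\lim_F\frac{\log p_F(X)}{|F|}
=\lim_F\frac{\log p_F(Y(\mathcal P,F))}{|F|}
=\inf_{\substack{\mathcal Q\subseteq\mathcal P\\ \mathcal Q\text{ finite}}}\ \lim_F\frac{\log p_F(Y(\mathcal Q,F))}{|F|}.\tag{1}$$

The topological pressure $P(X,f)$ is the supremum over $\mathcal U$ of the first expression. It is therefore also the supremum of each of the other two.

In the notation of [LS], $p_F(X)$ is $p_F(f,\pi^{-1}(\mathcal U),X_{\mathcal P})$, and $p_F(Y(\mathcal Q,F))$ is $p_F(f,\mathcal U,X_{\mathcal Q,F})$. There one covers the whole space and takes suprema over $V\cap Y$. To pass between the two conventions, intersect each $V$ with $Y$, or add the sets $(\text{box})\setminus Y$ at no cost. One may also project to $B^F$, since boxes and weights depend only on the coordinates in $F$.

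### Previous work

Friedland [F2] proved the entropy formula for $\mathbb Z^d$-shifts of finite type, and Li and Thom [LT, Theorem 4.2] proved it for algebraic actions.

For finite alphabets, Shearer's inequality gives an infimum rule for entropy [DFR] and for pressure [BBBB]. Hedges and Pavlov [HP] showed that, in that setting, pressure is computable from above from a list of forbidden patterns. The infimum rule does not yield Theorem 1, because both it and Shearer's inequality can fail for covers whose members overlap [DFR].

The only proof of the full theorem that I know is that of [LS]. It obtains the limits from the Ornstein–Weiss subadditive lemma. It then applies the quasitiling theorem [OW; KL, Theorem 4.36] twice more, once for each equality in (1). The standard proofs of the subadditive lemma [LW, G, Kr, CCK, KL] themselves cover almost all of a Følner set by a hierarchy of tiles. Recent work on these limits also uses quasitilings [QLZ].

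### What is new

The contribution is a self-contained proof of Theorem 1, given in Sections 2 and 3. It assumes neither the quasitiling theorem nor the subadditive lemma, and it constructs no hierarchy of tiles.

The idea is to cover only a small fixed proportion of $F$ by translates of one efficient tile, and to bound the rest using the very upper limit that we are estimating. If the theorem failed, this would improve that upper limit, which is impossible. One such argument gives the existence of the limits and both equalities.

The greedy packing is the familiar first step of Ornstein and Weiss [OW]; compare the filling lemma of [CCK]. The new point is that it need not be iterated. The device of imposing constraints on a thickening of $F$ comes from [LS].

Sections 4 and 5 give short proofs of the other principal results of [LS]. They avoid the variational principle and the Li–Thom determinant approximation theorem. Theorem 5(c) answers [LS, Question 7.9]. We do not revisit the worked examples or the finite-quotient approximations of [LS].

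## 2. The one-tile lemma

We use three elementary facts.

* **(F1)** $\partial_K(sF)=\partial_KF$ and $\partial_K(F\setminus T)\le\partial_KF+\partial_KT$.
* **(F2)** For fixed nonempty finite $E$, each of the sets $FE$ and $\{s:sE\subseteq F\}=\bigcap_{t\in E}Ft^{-1}$ differs from $F$ in at most $\partial_EF=o(|F|)$ points.
* **(F3)** If $|F'\triangle F|=o(|F|)$, then $F'$ becomes invariant as $F$ does, because $\partial_KF'\le\partial_KF+2|K|\,|F'\triangle F|$.

Call a function $\varphi$ from the finite subsets of $\Gamma$ to $[0,\infty)$ *subadditive* if
$$\varphi(\varnothing)=0,\qquad\varphi(sF)=\varphi(F),\qquad\varphi(F\cup F')\le\varphi(F)+\varphi(F')$$
for all $s,F,F'$. Monotonicity is not assumed. Write $\overline m(\varphi)$ and $\underline m(\varphi)$ for the upper and lower limits of $\varphi(F)/|F|$, and $m(\varphi)$ for the limit when it exists.

**Lemma 2.** *Let $\Phi$ be a nonempty family of subadditive functions, any two of which have a common lower bound in $\Phi$. Let $\varphi_*$ be its pointwise infimum. Then $m(\varphi)$ exists for every $\varphi\in\Phi$, the limit $m(\varphi_*)$ exists, and*
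$$m(\varphi_*)=\inf_{\varphi\in\Phi}m(\varphi).$$

*Proof.* Put $L=\inf_{\varphi\in\Phi}\overline m(\varphi)$. This is finite because $\varphi(F)\le\varphi(\{e\})|F|$. Clearly $\overline m(\varphi_*)\le L$. It suffices to prove $\underline m(\varphi_*)\ge L$, since the case of a one-member family then gives the existence of each $m(\varphi)$.

Suppose that $\underline m(\varphi_*)<L$. Choose $c\in(0,L)$ and $\varepsilon\in(0,1)$, and then $a>L$ close to $L$, so that
$$\underline m(\varphi_*)<(1-\varepsilon)c,\qquad a-\varepsilon(a-c)<L.$$

*A bound for all sets.* Take $\varphi\in\Phi$ with $\overline m(\varphi)<a$. There are $K$ and $\delta$ such that $\varphi(R)\le a|R|$ whenever $\partial_KR<\delta|R|$. Put $b(R)=\varphi(\{e\})\,\delta^{-1}\partial_KR$. Every other finite set $R$ satisfies $\varphi(R)\le\varphi(\{e\})|R|\le b(R)$. Hence
$$\varphi(R)\le a|R|+b(R)\qquad\text{for every finite }R.\tag{2}$$

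*The tile.* Since $b(F)=o(|F|)$, some nonempty finite $E$ satisfies $\varphi_*(E)+b(E)<(1-\varepsilon)c|E|$. By the hypothesis on $\Phi$, there is $\psi\in\Phi$ with $\psi\le\varphi$ and
$$\psi(E)+b(E)<(1-\varepsilon)c|E|.\tag{3}$$

*The packing.* Given $F$, let $S=\{s:sE\subseteq F\}$. Choose translates $sE$ with $s\in S$, one at a time, each containing at least $(1-\varepsilon)|E|$ points not yet covered. Stop when this is no longer possible. Let $n$ be the number of chosen translates and $C\subseteq F$ their union. Then
$$n(1-\varepsilon)|E|\le|C|,\qquad |C|\ge\varepsilon|S|.\tag{4}$$
The first inequality holds by construction. The second holds because every $sE$ with $s\in S$ now meets $C$ in more than $\varepsilon|E|$ points, while each point lies in $sE$ for at most $|E|$ values of $s$.

*The estimate.* Put $R=F\setminus C$. By (F1), $b(R)\le b(F)+nb(E)$. Subadditivity and (2)–(4) give
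$$\begin{aligned}
\psi(F)&\le n\psi(E)+\psi(R)\\
&\le n\bigl(\psi(E)+b(E)\bigr)+a|R|+b(F)\\
&\le c|C|+a\bigl(|F|-|C|\bigr)+b(F)\\
&\le a|F|-\varepsilon(a-c)|S|+b(F).
\end{aligned}$$
By (F2), $|S|/|F|\to1$. Therefore $\overline m(\psi)\le a-\varepsilon(a-c)<L$, contradicting the definition of $L$. ∎

## 3. Proof of Theorem 1

Adding a constant to $f$ adds that constant to each term of (1), so assume $f\ge0$. Put $M=\log|\mathcal U|+\max f$. We need three properties of $p_F$.

**(P1)** *$p_F(Y)$ increases with $Y$, and $p_{sF}(sY)=p_F(Y)$. If $Y\ne\varnothing$, then $0\le\log p_F(Y)\le M|F|$.*

This is immediate from the definition.

**(P2)** *$p_{F\cup F'}(Y)\le p_F(Y)\,p_{F'}(Y)$.*

Take the pairwise intersections of two covering families and use $w_{F\cup F'}\le w_Fw_{F'}$.

**(P3)** *If closed sets $Y_i$ form a downward directed family with intersection $Y$, then $\inf_ip_F(Y_i)=p_F(Y)$.*

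Take a covering family $\mathcal V$ for $Y$ and let $\eta>0$. For each $V\in\mathcal V$ choose an $F$-box $U\supseteq V$, and enlarge $V$ to the open set $\{x\in U:w_F(x)<\eta+\sup_Vw_F\}$. This raises the cost by at most $\eta|\mathcal V|$. By compactness the enlarged sets cover some $Y_i$. Letting $\eta\to0$ and taking the infimum over $\mathcal V$ gives $\inf_ip_F(Y_i)\le p_F(Y)$. The reverse inequality follows from (P1).

Now fix $\mathcal Q\subseteq\mathcal P$, finite or not, and consider
$$\Lambda(\mathcal Q)=\lim_F|F|^{-1}\log p_F(Y(\mathcal Q,F)).$$

Suppose first that $Y(\mathcal Q,\Gamma)=\varnothing$. By compactness, $Y(\mathcal Q_0,T)=\varnothing$ for some finite $\mathcal Q_0\subseteq\mathcal Q$ and some finite $T$. By (F2), every sufficiently invariant $F$ contains a translate of $T$. Thus $\Lambda(\mathcal Q_0)=\Lambda(\mathcal Q)=-\infty$. Taking $\mathcal Q=\mathcal P$ gives the equalities (1) when $X=\varnothing$.

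Suppose next that $Y(\mathcal Q,\Gamma)\ne\varnothing$. For finite $D\ni e$ define
$$\varphi_{\mathcal Q,D}(F)=\log p_F\bigl(Y(\mathcal Q,FD)\bigr).$$
This function is subadditive by (P1) and (P2), because $Y(\mathcal Q,sT)=sY(\mathcal Q,T)$ and $Y(\mathcal Q,T)$ shrinks as $T$ grows. By Lemma 2, $\Lambda(\mathcal Q)=m(\varphi_{\mathcal Q,\{e\}})$ exists. The same two properties give
$$\varphi_{\mathcal Q,\{e\}}(FD)-M|FD\setminus F|\ \le\ \varphi_{\mathcal Q,D}(F)\ \le\ \varphi_{\mathcal Q,\{e\}}(F).$$
By (F2) and (F3), it follows that
$$m(\varphi_{\mathcal Q,D})=\Lambda(\mathcal Q)\qquad\text{for every }D.\tag{5}$$

Finally, assume $X\ne\varnothing$. Let $\Phi$ consist of all $\varphi_{\mathcal Q,D}$ with $\mathcal Q$ finite. These functions decrease as $\mathcal Q$ and $D$ grow, so Lemma 2 applies. For fixed nonempty $F$, the sets $Y(\mathcal Q,FD)$ decrease to $X$. Hence $\varphi_*(F)=\log p_F(X)$ by (P3).

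Lemma 2 and (5) now show that the first limit in (1) exists and equals the third expression. The second lies between them, because $X\subseteq Y(\mathcal P,F)\subseteq Y(\mathcal Q,F)$. ∎

## 4. Finite alphabets

Let $B$ be finite, let $\pi_F$ denote restriction to $F$, and put $Z_F(Y)=\sum_{z\in\pi_F(Y)}w_F(z)$. Infima over $F$ range over all nonempty finite subsets of $\Gamma$.

**Theorem 3 ([LS, Theorem 2.13]).** *We have*
$$P(X,f)=\lim_F\frac{\log Z_F(Y(\mathcal P,F))}{|F|}
=\inf_F\frac{\log Z_F(Y(\mathcal P,F))}{|F|}
=\inf_F\frac{\log Z_F(X)}{|F|}.$$

*Proof.* The cover by singletons refines every cover, and for it $p_F=Z_F$. So the first equality is Theorem 1. If $X=\varnothing$, all terms are $-\infty$ by Section 3.

Assume $X\neq\varnothing$ and $f\ge0$, and write $Z_F=Z_F(X)$. Since $Z_F\le Z_F(Y(\mathcal P,F))$, it remains to show that $P(X,f)\le|E|^{-1}\log Z_E$ for every $E$. We use the usual entropy proof of Shearer's inequality [CGFS].

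Choose a random $\xi\in\pi_F(X)$ with probabilities $w_F(\xi)/Z_F$. Order $F$, let $H$ denote Shannon entropy, and put
$$d_t=H\bigl(\xi_t\mid(\xi_u)_{u<t}\bigr)+\mathbb Ef(\xi_t).$$
The chain rule gives $\sum_{t\in F}d_t=\log Z_F$. For $T=F\cap sE$ we have
$$\sum_{t\in T}d_t\ \le\ H(\xi|_T)+\mathbb E\log w_T(\xi)\ \le\ \log Z_T\ \le\ \log Z_{sE}=\log Z_E.$$
The three inequalities use, in turn, that conditioning reduces entropy, Jensen's inequality, and $f\ge0$.

Sum over $s\in FE^{-1}$. Each $t\in F$ is counted exactly $|E|$ times, so $|E|\log Z_F\le|FE^{-1}|\log Z_E$. Divide by $|E||F|$ and use (F2). ∎

## 5. Restricted permutations and permanents

Let $A\subseteq\Gamma$ be finite and nonempty. A pattern $x\in A^T$ defines a map $\sigma_x:T\to TA$ by $\sigma_x(s)=sx_s$. Let $X_A^\iota$ and $X_A$ be the sets of $x\in A^\Gamma$ for which $\sigma_x$ is, respectively, injective and bijective.

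For a nonzero $g:\Gamma\to[0,\infty)$ supported in $A$, put
$$I_F(g)=\sum_{\substack{x\in A^F\\ \sigma_x\text{ injective}}}\ \prod_{s\in F}g(x_s).$$
This is the permanent of the rectangular matrix
$$M_F(g)=\bigl(g(s^{-1}t)\bigr)_{s\in F,\ t\in FA}.$$
Let $J_F(g)$ be the same sum, restricted to those $x$ for which $\sigma_x(F)$ contains every $t$ with $tA^{-1}\subseteq F$. In [LS] these sums are $\mathrm{per}^\iota_{A,F}(g)$ and $\mathrm{per}_{A,F}(g)$, and the *permanent* of $g$ is
$$\operatorname{per}(g)=\lim_F|F|^{-1}\log J_F(g).$$

An injection $F\to FA$ misses exactly $r=|FA|-|F|=o(|F|)$ points. Its image is therefore one of $N_F$ sets, where
$$N_F=\binom{|FA|}{r},\qquad\log N_F=o(|F|).\tag{6}$$
The estimate follows from $\log\binom nr\le r+r\log(n/r)$. This count also appears in [LS], for other purposes. Here it replaces both the variational principle and the growth hypothesis.

**Theorem 4 ([LS, Remark 4.5 and Proposition 4.10]).** *The limit $\operatorname{per}(g)$ exists and does not depend on $A\supseteq\operatorname{supp}g$. Moreover,*
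$$\operatorname{per}(g)=\lim_F\frac{\log I_F(g)}{|F|}=\inf_F\frac{\log I_F(g)}{|F|}=\inf_F\frac{\log J_F(g)}{|F|}.$$
*For $A=\operatorname{supp}g$, this number equals both $P(X_A,\log g)$ and $P(X_A^\iota,\log g)$. In particular,*
$$h_{\rm top}(X_A)=h_{\rm top}(X_A^\iota)=\operatorname{per}(1_A).$$

*Proof.* By scaling, assume $\sum_sg(s)=1$. First let $A=\operatorname{supp}g$.

The shift $X_A^\iota$ is defined by forbidding the collisions $sx_s=tx_t$ for $s\ne t$, each a condition on the window $\{s,t\}$. To define $X_A$, also forbid that a point $t$ has no preimage, which is a condition on the window $tA^{-1}$. The locally admissible patterns on $F$ are exactly those summed in $I_F$ and $J_F$, respectively.

By Theorem 3, the limit and infimum for $I_F$ equal $P(X_A^\iota,\log g)$, and those for $J_F$ equal $P(X_A,\log g)$. Both are finite, since constant configurations belong to $X_A$. As $J_F\le I_F$, it remains to bound $I_F$ from above.

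Group the patterns counted by $I_F$ according to the missed set $W=FA\setminus\sigma_x(F)$, and put $F_W=F\setminus WA^{-1}$. If $tA^{-1}\subseteq F_W$, then $t\in FA\setminus W$. Thus $t$ has a preimage, which must lie in $tA^{-1}\subseteq F_W$. So $x|_{F_W}$ is counted by $J_{F_W}$. Summing freely over the remaining coordinates contributes a factor $1$, and hence
$$I_F\le N_F\max_{W\subseteq FA,\ |W|=r}J_{F_W}.$$
Uniformly in $W$, we have $|F\setminus F_W|\le r|A|=o(|F|)$. By (F3) and (6), the two limits agree.

Finally, enlarging $A$ beyond $\operatorname{supp}g$ leaves $I_F$ unchanged and weakens the condition in $J_F$. The new $J_F$ lies between the old $J_F$ and $I_F$, so it has the same normalized limit and infimum. ∎

For a nonzero $h\in\mathbb C\Gamma$, put $h^*(s)=\overline{h(s^{-1})}$ and $|h|(s)=|h(s)|$. Let $T_h$ be left convolution by $hh^*$ on $\ell^2(\Gamma)$. As in [LS], we use the logarithmic Fuglede–Kadison determinant
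$$\det\nolimits_{\rm FK}(h)=\tfrac12\lim_{\eta\downarrow0}\bigl\langle\log(T_h+\eta)\delta_e,\delta_e\bigr\rangle.$$

Parts (b) and (c) of the next theorem use two classical matrix inequalities, both also quoted in [LS]. They are used nowhere else in this paper.

* **Friedland [F1].** A doubly stochastic matrix of order $n$ has permanent at least $\exp(-n)$.
* **Brègman [Br].** A $(0,1)$-matrix of order $n$ with row sums at most $d$, where $d\geq1$, has permanent at most $(d!)^{n/d}$.

**Theorem 5.** *For every countable amenable group $\Gamma$:*

*(a) $\det_{\rm FK}(h)\le\operatorname{per}(|h|)$ for every nonzero $h\in\mathbb C\Gamma$;*

*(b) $\operatorname{per}(g)\ge\log\|g\|_1-1$ for every nonzero, nonnegative $g\in\mathbb R\Gamma$;*

*(c) $h_{\rm top}(X_A)\le|A|^{-1}\log(|A|!)$ for every nonempty finite $A\subseteq\Gamma$.*

Parts (a) and (b) are [LS, Proposition 5.2 and Theorem 7.4]. Part (c) was proved in [LS, Theorem 7.8] for infinite finitely generated groups of polynomial growth.

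*Proof.* (a) Take $A=\operatorname{supp}h$ and $G=M_F(h)M_F(h)^*$. Its $(s,t)$ entry is $(hh^*)(s^{-1}t)$, so $G$ represents the compression of $T_h$ to $\ell^2(F^{-1})$. Let $(v_j)$ be an orthonormal eigenbasis of this compression, with eigenvalues $\lambda_j$.

The operator $\log(T_h+\eta)$ commutes with right translations, so its diagonal is constant. Jensen's inequality for the spectral measure of each $v_j$ gives
$$|F|\,\bigl\langle\log(T_h+\eta)\delta_e,\delta_e\bigr\rangle
=\sum_j\bigl\langle\log(T_h+\eta)v_j,v_j\bigr\rangle
\le\sum_j\log(\lambda_j+\eta).$$
Letting $\eta\to0$ gives $2|F|\det_{\rm FK}(h)\le\log\det G$, which is the easy half of [LT, Theorem 1.4].

Let $C$ range over the $|F|\times|F|$ submatrices of $M_F(h)$, and let $|C|$ be the entrywise absolute value. By the Cauchy–Binet formula,
$$\det G=\sum_C|\det C|^2\le\Bigl(\sum_C\operatorname{per}|C|\Bigr)^2=I_F(|h|)^2.$$
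Now apply Theorem 4.

(b) By scaling, assume $\|g\|_1=1$. The matrix $M_F(g)$ has row sums $1$ and column sums $\gamma_t\le1$, and $\sum_{t\in FA}(1-\gamma_t)=r$. If $r>0$, append $r$ copies of the row $((1-\gamma_t)/r)_t$. The resulting matrix $C$ is doubly stochastic of order $|FA|$.

In the sum defining $\operatorname{per}C$, allow the appended rows to choose their columns freely. This can only increase the sum, and each such row then contributes a factor $1$. Hence
$$I_F(g)\ge\operatorname{per}C\ge\exp(-|FA|).$$
Apply Theorem 4 and (F2).

(c) The number $I_F(1_A)$ is the sum of the permanents of the $N_F$ submatrices of $M_F(1_A)$ of size $|F|\times|F|$. Each is a $(0,1)$-matrix with row sums at most $|A|$. Therefore
$$I_F(1_A)\le N_F\,(|A|!)^{|F|/|A|}.$$
Apply Theorem 4 and (6). ∎

## References

[BBBB] E. R. Beltrán, R. Bissacot, L. Borsato and R. Briceño, *Thermodynamic formalism for amenable groups and countable state spaces*, arXiv:2302.05557.

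[Br] L. M. Brègman, *Certain properties of nonnegative matrices and their permanents*, Soviet Math. Dokl. 14 (1973), 945–949.

[CCK] T. Ceccherini-Silberstein, M. Coornaert and F. Krieger, *An analogue of Fekete's lemma for subadditive functions on cancellative amenable semigroups*, arXiv:1209.6179.

[CGFS] F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, *Some intersection theorems for ordered sets and graphs*, J. Combin. Theory Ser. A 43 (1986), 23–37.

[DFR] T. Downarowicz, B. Frej and P.-P. Romagnoli, *Shearer's inequality and infimum rule for Shannon entropy and topological entropy*, Contemp. Math. 669 (2016), 63–75.

[F1] S. Friedland, *A lower bound for the permanent of a doubly stochastic matrix*, Ann. of Math. 110 (1979), 167–176.

[F2] S. Friedland, *On the entropy of $\mathbb Z^d$ subshifts of finite type*, Linear Algebra Appl. 252 (1997), 199–220.

[G] M. Gromov, *Topological invariants of dynamical systems and spaces of holomorphic maps I*, Math. Phys. Anal. Geom. 2 (1999), 323–415.

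[HP] C. E. Hedges and R. Pavlov, *Computability of pressure for subshifts on countable amenable groups*, arXiv:2408.04787.

[KL] D. Kerr and H. Li, *Ergodic Theory: Independence and Dichotomies*, Springer, 2016.

[Kr] F. Krieger, *Le lemme d'Ornstein–Weiss d'après Gromov*, MSRI Publications 54 (2007).

[LS] H. Li and K. Schmidt, *Restricted permutations and permanents of infinite amenable groups*, arXiv:2501.05261.

[LT] H. Li and A. Thom, *Entropy, determinants, and $L^2$-torsion*, J. Amer. Math. Soc. 27 (2014), 239–292.

[LW] E. Lindenstrauss and B. Weiss, *Mean topological dimension*, Israel J. Math. 115 (2000), 1–24.

[OW] D. S. Ornstein and B. Weiss, *Entropy and isomorphism theorems for actions of amenable groups*, J. Analyse Math. 48 (1987), 1–141.

[QLZ] Y. Qu, B. Liang and G. Zhang, *Finite thickening of Ornstein–Weiss limits and relative mean dimension*, arXiv:2612.05274.
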